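# Dynamic Inverse Wave Problems with One Random Source: Uniqueness, Stability and the Tangential Cone Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a single experiment determines the time-dependent leading coefficients of the acoustic, elastic and electromagnetic wave equations. The source is one known realization of a Gaussian field. Either the source or the receivers may be confined to an arbitrarily small ball, provided the other covers the unknown region. For almost every source the forward operator is globally injective on sufficiently smooth coefficients, and it has a stability estimate whose Hölder exponent tends to one with the smoothness. No smallness, convexity or analyticity is assumed. As a consequence, the tangential cone condition holds, and the Landweber and constrained Gauss–Newton iterations converge locally.

## 1 Introduction

A medium that changes in time can usually be probed only once. The natural inverse problem for the equation

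$$\Big(\frac{u'}{\rho(t,x)c(t,x)^2}\Big)'-\operatorname{div}\frac{\nabla u}{\rho(t,x)}=f$$

is therefore to find $c$ and $\rho$ from the wave generated by one source $f$. The same question arises for the density and the Lamé parameters in elasticity, and for the permittivity and permeability in electrodynamics.

Gerken [Ger19] treats such problems through the evolution equation $(Cu')'+Bu'+(A+Q)u=f$. He proves that the forward operator $F$ is differentiable and that its inversion is locally ill-posed. Two questions that decide whether regularization can succeed remain open there. The first is whether the data determine the coefficients at all. The second is whether $F$ satisfies the tangential cone condition, on which the standard convergence theory of iterative methods rests. This condition is known for a time-dependent potential with measurements of the whole field [GL17]. For the leading coefficients, Gerken points out that a loss of derivatives obstructs the proof.

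We answer both questions for waves in $\mathbb R^3$, with partial data. For almost every $f$ drawn from a Gaussian measure, Theorem 3.1 gives

$$\|p-q\|_{C^3}\le C\,\|F(p)-F(q)\|_{L^2}^{\theta},\qquad \theta=1-O(1/m),$$

simultaneously for all admissible coefficient tuples $p,q$ in a bounded subset of $C^m$. The only geometric requirement is that signals have enough time to travel between the unknown region and the small ball. Since $\theta>1/2$ for large $m$, the cone condition follows. Some roughness of the source is essential: with receivers in a small ball, uniqueness fails for every $C^\infty$ source (Example 4.2).

For static media, uniqueness from one pseudorandom or white noise source is due to Helin, Lassas and Oksanen [HLO12, HLO14]. Static elastic parameters were identified from one interior field in [MY04], and the cone condition for a finite-dimensional static acoustic model was proved in [ER21]. Feizmohammadi and Kian [FK23] recover a time-dependent potential from one measurement when the leading coefficients are known. For time-dependent leading coefficients, uniqueness is known under analyticity in time [Esk07], or when one of the two media is equal or close to the homogeneous one [ORS24, ORS26]; see [FO26] for stability. These last works use infinitely many experiments. On the other hand, they place both sources and receivers outside the unknown region, a configuration that we do not treat.

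The main idea is that one random source controls the *high singular values* of the difference of two source-to-data operators, uniformly over a smoothness class. This is proved by combining a small-ball estimate with a covering argument, as in the embedding theorems for finite-dimensional sets in [SYC91, HK99]. For wave equations these singular values in turn control the coefficients, because many independent beams fit around a single ray. The use of first arrivals to find such a ray is familiar from [KLU18]. Trading lost derivatives for a Hölder exponent near one is an idea used in [SU09], and the role of the exponent $1/2$ in convergence proofs appears in [dHQS12].

Section 2 develops the abstract theory. Section 3 proves the main theorem for a class of isotropic systems. Sections 4 and 5 specialize it to acoustics, elasticity and electrodynamics.

## 2 Abstract Inversion

Let $\mathcal F$ and $Y$ be real separable Hilbert spaces of sources and data, and let $(\mathcal P,d)$ be a metric space of parameters. For $p\in\mathcal P$ let $S_p\in\mathcal L(\mathcal F,Y)$ map a source to its data, and assume

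$$\|S_p-S_q\|_{\mathcal L(\mathcal F,Y)}\le L\,d(p,q). \tag{2.1}$$

For a fixed source $f$, the forward operator is $F(p)=S_pf$.

### 2.1 Random Sources

Let $\mathcal H\subset\mathcal F$ be a Hilbert space whose embedding is Hilbert–Schmidt and has norm at most one. Given an orthonormal basis $(f_j)$ of $\mathcal H$ and independent standard normal variables $g_j$, the series

$$f=\sum_j g_jf_j \tag{2.2}$$

converges almost surely in $\mathcal F$. We write $s_1(p,q)\ge s_2(p,q)\ge\dots$ for the singular values of $S_p-S_q\colon\mathcal H\to Y$.

**Theorem 2.1.** *Suppose that for every $N\ge1$ the space $\mathcal P$ is covered by at most $2^N$ balls of radius $\varepsilon_N$. Let $0<t\le1/8$. With probability at least $1-8t$,*

$$s_N(p,q)\le t^{-1}\|F(p)-F(q)\|+2L\varepsilon_N\big(1+t^{-1}\|f\|_{\mathcal F}\big)$$

*holds for all $p,q\in\mathcal P$ and all $N\ge 1$.*

*Proof.* For fixed $p,q$, the vector $(S_p-S_q)f$ is a centered Gaussian whose covariance has the eigenvalues $s_j(p,q)^2$. Its squared norm therefore has the law of $\sum_j s_j(p,q)^2g_j^2$, and

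$$\mathbb P\big(\|F(p)-F(q)\|<t\,s_N(p,q)\big)\le\mathbb P\big(|g_1|<t,\dots,|g_N|<t\big)\le t^N .$$

The $N$-th covering has at most $4^N$ pairs of centers, and $\sum_{N\ge1}(4t)^N\le8t$. With probability at least $1-8t$ we thus have $s_N(\tilde p,\tilde q)\le t^{-1}\|F(\tilde p)-F(\tilde q)\|$ for every $N$ and every such pair.

Given arbitrary $p,q$, choose centers $\tilde p,\tilde q$ within distance $\varepsilon_N$ of them. Singular values are $1$-Lipschitz in the operator norm, so (2.1) yields

$$s_N(p,q)\le s_N(\tilde p,\tilde q)+2L\varepsilon_N,\qquad \|F(\tilde p)-F(\tilde q)\|\le\|F(p)-F(q)\|+2L\varepsilon_N\|f\|_{\mathcal F}.$$

Combining the three inequalities proves the claim. ∎

**Corollary 2.2.** *Let $r>\beta>0$ and $\varepsilon_N\le CN^{-r}$. Suppose that a bounded metric $d_0$ on $\mathcal P$ satisfies*

$$d_0(p,q)\le CN^\beta\big(s_N(p,q)+N^{-r}\big)\qquad\text{for all }p,q,N. \tag{2.3}$$

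*Then for almost every $f$ there is a constant $C_f$ such that*

$$d_0(p,q)\le C_f\|F(p)-F(q)\|^{1-\beta/r}\qquad\text{for all }p,q\in\mathcal P.$$

*Proof.* Put $y=\|F(p)-F(q)\|$. Almost every $f$ satisfies the conclusion of Theorem 2.1 for some $t>0$, and then $d_0(p,q)\le C_fN^\beta(y+N^{-r})$. If $0<y<1$, take $N=\lceil y^{-1/r}\rceil$. If $y=0$, let $N\to\infty$. If $y\ge1$, use that $d_0$ is bounded. ∎

### 2.2 Convergence of Iterative Regularization

Now let the parameters lie in a Hilbert space $X$, or in a translate of it, and let $|\cdot|\le C\|\cdot\|_X$ be a weaker norm. We denote the true parameter by $p^\dagger$. The noisy data $y^\delta$ satisfy $\|y^\delta-F(p^\dagger)\|\le\delta$.

**Theorem 2.3.** *Let $F$ be continuously Fréchet differentiable on an open ball $\mathcal B$ around $p^\dagger$. Suppose that for some $\theta\in(1/2,1]$ and all $p,q\in\mathcal B$,*

$$\|F(q)-F(p)-\partial F(p)[q-p]\|\le C|q-p|^2,\qquad |q-p|\le C\|F(q)-F(p)\|^\theta. \tag{2.4}$$

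*(i) The tangential cone condition holds on $\mathcal B$ in the form*

$$\|F(q)-F(p)-\partial F(p)[q-p]\|\le C|q-p|^{2-1/\theta}\,\|F(q)-F(p)\|. \tag{2.5}$$

*(ii) Start the Landweber iteration*

$$p^{(n+1)}=p^{(n)}+\gamma\,\partial F(p^{(n)})^*\big[y^\delta-F(p^{(n)})\big]$$

*sufficiently close to $p^\dagger$ in $X$, with $\gamma>0$ small. For $\delta>0$, stop it when the residual is first at most $3\delta$. Then it terminates, its output $p^\delta$ tends to $p^\dagger$ in $X$ as $\delta\to0$, and $|p^\delta-p^\dagger|\le C\delta^\theta$.*

*(iii) Let $\mathcal K\subset\mathcal B$ be closed and convex, contain $p^\dagger$, and have positive distance from $\partial\mathcal B$. Starting in $\mathcal K$, let $p^{(n+1)}$ minimize*

$$\|F(p^{(n)})+\partial F(p^{(n)})[p-p^{(n)}]-y^\delta\|$$

*over $p\in\mathcal K$. Then*

$$|p^{(n+1)}-p^\dagger|\le C\delta^\theta+C|p^{(n)}-p^\dagger|^{2\theta}.$$

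*For small initial error and noise, this Gauss–Newton iteration therefore converges superlinearly down to the level $O(\delta^\theta)$.*

*Proof.* (i) Insert $|q-p|^{1/\theta}\le C\|F(q)-F(p)\|$ into the first estimate of (2.4).

(ii) We use the following theorem of [HNS95]. Suppose that on a ball around the starting point $\gamma\|\partial F\|^2\le1$ and the cone condition holds with a constant $\eta<1/2$, and that the concentric ball of half the radius contains a solution. Stop the iteration by the discrepancy principle with a factor larger than $2(1+\eta)/(1-2\eta)$. Then it stays in the ball and terminates, and its output converges to a solution as $\delta\to0$.

By (i) we can achieve $\eta=1/10$, for which the factor $3$ is admissible. By (2.4), $p^\dagger$ is the only solution in $\mathcal B$. The rate follows from (2.4) and $\|F(p^\delta)-F(p^\dagger)\|\le4\delta$.

(iii) Minimizers exist by weak compactness. Let $p\in\mathcal K$ and $h\in\mathcal K-\mathcal K$. For small $t>0$, the estimates (2.4) apply to $p$ and $p+th$ and give

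$$(t|h|)^{1/\theta}\le Ct\|\partial F(p)[h]\|+Ct^2|h|^2 .$$

Since $|h|$ is bounded and $1/\theta<2$, the last term can be absorbed for a fixed small $t$. Hence $|h|\le C\|\partial F(p)[h]\|^\theta$.

The linearized residual at $p^\dagger$ is at most $\delta+C|p^{(n)}-p^\dagger|^2$, so the same is true at the minimizer. Subtracting the two residuals, we find

$$\|\partial F(p^{(n)})[p^{(n+1)}-p^\dagger]\|\le2\delta+2C|p^{(n)}-p^\dagger|^2,$$

and the claim follows. ∎

## 3 Isotropic Wave Systems

On $\Sigma=(0,T)\times\mathbb R^3$ we consider

$$P_pu:=(p_0u')'+\sum_{i=1}^\ell D_i^t(p_iD_iu)=f,\qquad u(0)=u'(0)=0. \tag{3.1}$$

The field $u$ is scalar or vector valued. The unknown $p=(p_0,\dots,p_\ell)$ consists of positive scalar functions of $(t,x)$. We have $D_i=d_i(\nabla)$ for real matrices $d_i(\xi)$ that are linear in $\xi$, and $D_i^t=-d_i(\nabla)^\top$. Note that $P_p$ is formally self-adjoint and linear in $p$.

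We call the system *isotropic* if

$$\sum_{i=1}^\ell p_i\,d_i(\xi)^\top d_i(\xi)=p_0\,(\xi\cdot\xi)\sum_jc_j^2\,\pi_j(\xi), \tag{3.2}$$

where the finitely many $\pi_j$ and $c_j$ have the following properties.

- The $\pi_j(\xi)$ are complementary projections. They are independent of $p$, holomorphic where $\xi\cdot\xi\ne0$, and real symmetric for real $\xi$.
- The tuple $(c_j^2)_j$ is an injective linear function of $(p_i/p_0)_{i\ge1}$.
- For positive $p$ the speeds $c_j$ are pairwise different. Each is either always positive or identically zero.

Fix a known background $p^0$ that is smooth, has bounded derivatives of all orders and has a positive lower bound. We assume $p=p^0$ outside a compact set $Z\subset\Sigma$. Let $\Omega\subset\Sigma$ be a bounded open neighborhood of $Z$. Let $\omega=(0,T)\times\omega_0$ be disjoint from $Z$, where $\omega_0$ is an arbitrarily small open ball. The source region $U$ and the observation region $O$ are chosen in one of two ways:

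- **(a)** *localized receivers:* $U=\Omega$ and $O=\omega$;
- **(b)** *localized source:* $U=\omega$ and $O=\Omega$.

A *signal* is a Lipschitz curve $t\mapsto(t,x(t))$ along which $|\dot x|$ does not exceed the smallest positive speed. We say that $Z$ is *visible* for $p$ if from each point of $Z$ a signal leads into $\omega$, forward in time in case (a) and backward in time in case (b). A condition of this kind is unavoidable because of finite propagation speed.

Let $\mathcal D$ be the set of all positive $p\in C^m$ that equal $p^0$ outside $Z$ and for which $Z$ is visible. Let $\mathcal P_\Lambda$ consist of those $p\in\mathcal D$ for which $\|p\|_{C^m}\le\Lambda$, all $p_i\ge1/\Lambda$, and the signals can be chosen to end at distance at least $1/\Lambda$ from $\mathbb R^4\setminus\omega$.

A signal solves $\dot x=c(t,x)a(t)$, where $c$ is the smallest positive speed and $|a|\le1$. By continuous dependence for this equation and compactness of $Z$, every $p\in\mathcal D$ lies in some $\mathcal P_\Lambda$ together with all its $C^m$-small perturbations supported in $Z$.

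Finally, fix an integer $s\ge7$ and put

$$\mathcal H=H_0^s(U),\qquad\mathcal F=H_0^4(U),\qquad Y=L^2(O).$$

The embedding $\mathcal H\subset\mathcal F$ is Hilbert–Schmidt because $U\subset\mathbb R^4$ is bounded and $s-4>2$. We draw $f$ as in (2.2) and define $F(p)=u|_O$, where $u$ solves (3.1). Almost surely $f\in H_0^{s-3}(U)$, so any finite smoothness of the source can be prescribed.

**Theorem 3.1.** *Let (3.1) be isotropic, and consider either configuration (a) or (b). Let $m>600s$ and $\theta=1-300s/m$. For almost every $f$ the following statements hold.*

*(i) $F$ is injective on $\mathcal D$. For every $\Lambda$ there is a constant $C$ such that*

$$\|p-q\|_{C^3}\le C\|F(p)-F(q)\|_{L^2(O)}^\theta\qquad\text{for all }p,q\in\mathcal P_\Lambda .$$

*(ii) The tangential cone condition (2.5) holds on every $\mathcal P_\Lambda$, with $|\cdot|=\|\cdot\|_{C^3}$.*

*(iii) Let $X$ be the space of $H^{m+3}(\mathbb R^4)$ tuples supported in $Z$. All conclusions of Theorem 2.3 hold near every $p^\dagger\in\mathcal D\cap(p^0+X)$.*

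The exceptional set of sources does not depend on the coefficients. We have not tried to optimize the numerical constants.

In the next three subsections, $p,q\in\mathcal P_\Lambda$. Constants may depend on $s,m,\Lambda$, the system and the geometry, but not on $p,q$ or the frequency. Norms without a subscript are those of $L^2(\mathbb R^3)$, and $\partial^\alpha$ denotes a derivative in $(t,x)$.

### 3.1 Properties of the Forward Operator

Let $G_p\colon f\mapsto u$ be the solution operator of (3.1), so that $S_pf=(G_pf)|_O$. Its $L^2$-adjoint $G_p^*$ solves the same equation with zero data at $t=T$.

**Lemma 3.2.** *For $0\le k\le4$ and $u=G_pf$ or $u=G_p^*f$,*

$$\|u\|_{H^k(\Sigma)}+\sup_t\Big(\|u'(t)\|_{H^k}+\sum_i\|D_iu(t)\|_{H^k}\Big)\le C\|f\|_{H^k(\Sigma)}. \tag{3.3}$$

*Condition (2.1) holds with $d(p,q)=\|p-q\|_{C^1}$. For $f\in\mathcal F$, the operator $F$ is continuously differentiable, with $\partial F(p)[h]=-(G_pP_hG_pf)|_O$ and*

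$$\|F(q)-F(p)-\partial F(p)[q-p]\|_Y\le C\|q-p\|_{C^3}^2\|f\|_{H^4}. \tag{3.4}$$

*Proof.* The functions $w_0=u'$ and $w_i=p_iD_iu$ solve the symmetric hyperbolic system

$$(p_0w_0)'+\sum_iD_i^tw_i=f,\qquad (w_i/p_i)'-D_iw_0=0.$$

The standard theory of such systems [BS07, Chapter 2] gives existence, uniqueness and $\sup_t\|w(t)\|_{H^k}\le C\int_0^T\|f(t)\|_{H^k}\,dt$. Time derivatives of $w$ are estimated from the system, and $u$ is a time integral of $w_0$. This proves (3.3).

For $h=q-p$ we have

$$G_q-G_p=-G_pP_hG_q=-G_pP_hG_p+G_pP_hG_pP_hG_q .$$

Together with (3.3) and $\|P_hv\|_{H^k}\le C\|h\|_{C^{k+1}}\|v\|_{H^{k+2}}$, the first identity gives (2.1) and the second gives (3.4). Applying the first identity to both factors $G_p$ in $\partial F(p)$ shows that $\partial F$ is locally Lipschitz continuous. ∎

### 3.2 Rays and Gaussian Beams

The *rays* of a positive speed $c$ are the solutions of

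$$\dot x=c\,\xi/|\xi|,\qquad\dot\xi=-|\xi|\nabla c.$$

They parametrize the null geodesics of $-c^2dt^2+dx^2$.

Let $\delta_0$ be the smaller of $1/\Lambda$ and the distance from $Z$ to $\partial\Sigma$. We call a ray through $z\in Z$ *connecting at $z$* if it passes through a point at distance at least $\delta_0$ from $\mathbb R^4\setminus\omega$, after $z$ in case (a) and before $z$ in case (b).

**Lemma 3.3.** *For every $z\in Z$ and every positive speed $c$ of $p$, there is a ray that is connecting at $z$.*

*Proof.* We treat case (a); the other case follows by reversing time. Let $(t',y)$ be the endpoint of a signal from $z=(t_0,x_0)$ as in the definition of $\mathcal P_\Lambda$. The segment $[t_0,t']\times\{y\}$ has distance at least $\delta_0$ from $\mathbb R^4\setminus\omega$, and $y\ne x_0$.

The metric $-c^2dt^2+dx^2$ is globally hyperbolic because $c$ is bounded. The causal future of $z$ is therefore closed. It contains $(t',y)$ but not $(t_0,y)$. The earliest point of the segment that belongs to it cannot lie in the chronological future of $z$, which is open. Such a point is joined to $z$ by a null geodesic [O'N83, Chapter 14]. ∎

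The next lemma is the leading-order Gaussian beam construction; see [Ral82]. We include the proof because we need uniform constants and multiple eigenvalues.

**Lemma 3.4.** *Let $c=c_j$ be a positive speed of $p$. Let $(x(t),\xi(t))$ be its ray with data $(x_0,\xi_0)$ at time $t_0$, where $|\xi_0|=1$. Let $e$ be a real unit vector in the range of $\pi_j(\xi_0)$, and put*

$$\eta=(-c(t_0,x_0),\xi_0),\qquad\Phi(x)=\tau^{3/4}\exp\big(i\tau\xi_0\cdot(x-x_0)-\tau|x-x_0|^2/2\big).$$

*For every $\tau\ge C$ there is a function $b$, supported in $|x-x(t)|\le\tau^{-1/4}$, such that*

$$\sup_t\|\partial^\alpha b(t)\|\le C\tau^{|\alpha|-1},\qquad\sup_t\|\partial^\alpha P_pb(t)\|\le C\tau^{|\alpha|-1/2}\qquad(|\alpha|\le s+1), \tag{3.5}$$

$$\|\partial^\alpha b(t_0)-\tau^{-1}(i\tau\eta)^\alpha\Phi e\|\le C\tau^{|\alpha|-3/2}\qquad(|\alpha|\le2). \tag{3.6}$$

*Proof.* Put $H=c(t,x)\sqrt{\xi\cdot\xi}$ and $y=x-x(t)$. We use the phase

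$$\psi=\xi(t)\cdot y+\tfrac12\,y\cdot M(t)y,$$

where, along the ray,

$$M'+H_{xx}+H_{x\xi}M+MH_{\xi x}+MH_{\xi\xi}M=0,\qquad M(t_0)=iI.$$

This equation is solved by $M=J_2J_1^{-1}$, where $(J_1,J_2)$ solves the linearized ray equations with data $(I,iI)$. Conservation of the symplectic form shows that $J_1$ is invertible, that $M$ is symmetric, and that $\operatorname{Im}M=(J_1J_1^*)^{-1}$. It also gives $|v|^2\le|J_1v||J_2v|$, so $J_1^{-1}$ is uniformly bounded. Hence $M$ is bounded and $\operatorname{Im}\psi\ge|y|^2/C$.

By construction, $\psi_t+H(t,x,\nabla\psi)$ vanishes to second order at $y=0$. Therefore

$$c^2\,\nabla\psi\cdot\nabla\psi-\psi_t^2=O(|y|^3).$$

Write $\pi_k=\pi_k(\nabla\psi)$. By (3.2),

$$P_p(e^{i\tau\psi}a)=e^{i\tau\psi}\Big(\tau^2\sum_k\sigma_k\pi_ka+\tau\mathcal Ta+P_pa\Big),\qquad\sigma_k=p_0\big(c_k^2\nabla\psi\cdot\nabla\psi-\psi_t^2\big).$$

Here $\mathcal T$ is a first-order operator whose only term with a time derivative is $-2ip_0\psi_t\partial_t$. For $k\ne j$, the function $\sigma_k$ is bounded away from zero near the ray.

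Take $a_0=\pi_jv(t)$. On the ray,

$$\pi_j\mathcal Ta_0=-2ip_0\psi_t\,\pi_jv'+\pi_jB(t)v$$

with a bounded matrix $B$, and $\psi_t=-c|\xi|$ is bounded away from zero. Solving $v'=(2ip_0\psi_t)^{-1}\pi_jBv$ with $v(t_0)=e$ therefore gives $\pi_j\mathcal Ta_0=O(|y|)$. Put

$$a_1=-\sum_{k\ne j}\sigma_k^{-1}\pi_k\mathcal Ta_0,\qquad b=\tau^{-1/4}\chi(\tau^{1/4}y)\,e^{i\tau\psi}(a_0+\tau^{-1}a_1),$$

where $\chi$ is a smooth cutoff that is supported in the unit ball and equals one near zero. Apart from exponentially small cutoff terms,

$$P_pb=\tau^{-1/4}e^{i\tau\psi}\,O\big(\tau^2|y|^3+\tau|y|+1\big).$$

We have $\|\tau^{3/4}|y|^ke^{i\tau\psi}\|\le C\tau^{-k/2}$, and each derivative costs at most a factor $C\tau$. This proves (3.5). Estimate (3.6) follows from $\nabla_{t,x}\psi=\eta+O(|y|)$ and $a_0=e+O(|y|)$ at $t=t_0$. At most $s+10$ derivatives of $p$ enter, so the constants are uniform on $\mathcal P_\Lambda$. ∎

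### 3.3 Singular Values and Stability

We now verify (2.3).

**Theorem 3.5.** *Let $\beta=24s+64$. For all $p,q\in\mathcal P_\Lambda$ and $N\ge1$,*

$$\|p-q\|_{C^0}\le C\big(N^\beta s_N(p,q)+N^{4-m/8}\big).$$

*Proof.* Write $s_N=s_N(p,q)$ and $R=P_q-P_p$. We complexify all spaces, which does not change singular values. Let $\tau=\tau_0N^4$ with a large constant $\tau_0\ge256$, so that $\sqrt N\le\tau^{1/8}$.

We split the difference of the coefficients into a common factor and a change of the speeds:

$$\kappa=q_0/p_0,\qquad h_i=q_i-\kappa p_i\quad(i\ge1),\qquad E_k=\tau\|h\|_{C^k}+\|\kappa-1\|_{C^k}.$$

The functions $h$ and $\kappa-1$ are supported in $Z$. Moreover $\|p-q\|_{C^k}\le CE_k$ and $E_m\le C\tau$.

*Step 1: a family of beams.* Fix $z=(t_0,x_0)\in Z$, a positive speed $c=c_j(p)$, and any ray of $c$ that is connecting at $z$. Let $\xi_0$ be its unit direction at $z$, and choose $e$ and $\eta$ as in Lemma 3.4.

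For $n=1,\dots,N$, apply that lemma with the same $t_0,\xi_0,e$ at the point

$$x_n=x_0+4n\tau^{-1/2}\xi_0 .$$

This gives beams $b_n$ and Gaussians $\Phi_n$. For a unit vector $\gamma\in\mathbb C^N$ put $b=\sum\gamma_nb_n$ and $\Phi=\sum\gamma_n\Phi_n$. Since $|(\Phi_n,\Phi_{n'})|=\pi^{3/2}e^{-4(n-n')^2}$, the Gram matrix is diagonally dominant and

$$\|\Phi\|\ge1. \tag{3.7}$$

We have $|x_n-x_0|\le\tau^{-1/4}$, so $b$ is supported within distance $C\tau^{-1/4}$ of the connecting ray. If $\tau_0$ is large, there is consequently a closed time interval of fixed length during which this ray and the support of $b$ lie in $\omega$. This interval does not contain $t_0$.

Let $\zeta(t)$ be a smooth cutoff that equals one on the side of the interval containing $t_0$, and zero on the other side. Define

$$\varphi=P_p(\zeta b)-\zeta P_pb=(p_0\zeta'b)'+p_0\zeta'b' .$$

Then $\varphi\in H_0^s(\omega)$, and (3.5) gives

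$$\|\varphi\|_{H^k}\le C\tau^{k+1/8}\qquad(k\le s). \tag{3.8}$$

Let $u=G_p^*\varphi$ in case (a) and $u=G_p\varphi$ in case (b). The remainder $r=u-\zeta b$ solves $P_pr=-\zeta P_pb$, with zero final or initial data respectively. By (3.3) and (3.5),

$$\|r'(t_0)\|+\|D_ir(t_0)\|\le C\tau^{-3/8},\qquad\|D_ir(t_0)\|_{H^1}\le C\tau^{5/8}. \tag{3.9}$$

*Step 2: an upper bound for $Ru$.* Put $K=S_p-S_q$. The source $\varphi$ depends linearly on $\gamma$, so we can choose the unit vector $\gamma$ to satisfy $N-1$ orthogonality conditions.

In case (b), make $\varphi$ orthogonal in $\mathcal H$ to the first $N-1$ right singular vectors of $K$. Then $\|K\varphi\|_{L^2(\Omega)}\le s_N\|\varphi\|_{H^s}$, and $Ru=P_qK\varphi$ in $\Omega$.

In case (a), make $\varphi$ orthogonal in $Y$ to the first $N-1$ left singular vectors. For $v\in C_c^\infty(\Omega)$ we have $KP_qv=(G_pRv)|_\omega$, and therefore

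$$|(v,Ru)|=|(KP_qv,\varphi)|\le Cs_N\|\varphi\|_{L^2}\|v\|_{H^{s+2}} .$$

Since $Ru$ is supported in the compact subset $Z$ of $\Omega$, both cases give

$$\|Ru\|_{H^{-s-2}(\mathbb R^4)}\le C\tau^{s+1}s_N .$$

From (3.3) and (3.8) we also have $\|Ru\|_{H^2}\le CE_3\tau^{4+1/8}$. We apply the trace theorem and split the Fourier transform at frequency $\tau^5$:

$$\begin{aligned}\|Ru(t_0)\|\le C\|Ru\|_{H^1}&\le C\big(\tau^{5(s+3)}\|Ru\|_{H^{-s-2}}+\tau^{-5}\|Ru\|_{H^2}\big)\\&\le C\,\Gamma,\qquad\Gamma:=\tau^{6s+16}s_N+\tau^{-1/8}E_3 .\end{aligned} \tag{3.10}$$

*Step 3: the leading term of $Ru$.* Because $\omega\cap Z=\emptyset$, we have $(\kappa-1)P_pu=(\kappa-1)\varphi=0$. Hence

$$Ru=(P_q-\kappa P_p)u=\sum_iD_i^t(h_iD_iu)+\kappa'p_0u'-\sum_ip_i\,d_i(\nabla\kappa)^\top D_iu . \tag{3.11}$$

We evaluate this at $t_0$, near which $u=b+r$. We discard $r$, freeze the coefficients at $z$, and replace the derivatives of $b$ by their leading terms. The errors are controlled as follows.

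- The contribution of $r$ is bounded by (3.9).
- The function $b(t_0)$ is supported within distance $2\tau^{-1/4}$ of $x_0$. Freezing the coefficients thus causes a relative error $C\sqrt N\tau^{-1/4}\le C\tau^{-1/8}$.
- By (3.6), $\partial^\alpha b(t_0)=\tau^{-1}(i\tau\eta)^\alpha\Phi e+O(\tau^{|\alpha|-1-1/8})$ in $L^2$ for $|\alpha|\le2$.

Altogether, these errors change (3.11) by $O(\tau^{-1/8}E_2)$ in $L^2(\mathbb R^3)$.

The leading terms are computed from the identities

$$\sum_ih_i\,d_i(\xi_0)^\top d_i(\xi_0)e=q_0\big(c_j(q)^2-c_j(p)^2\big)e,$$

$$\sum_ip_i\,\big(d_i(\nu)e\big)\cdot\big(d_i(\xi_0)e\big)=p_0c^2\,\nu\cdot\xi_0\qquad(\nu\in\mathbb R^3).$$

The first follows from (3.2) for $p$ and $q$. For the second, apply (3.2) to $\pi_j(\xi)e$, differentiate at $\xi_0$ in the direction $\nu$, and take the scalar product with $e$. The terms containing the derivative of $\pi_j$ cancel by symmetry. We arrive at

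$$e\cdot Ru(t_0)=\Big[\tau q_0\big(c_j(q)^2-c_j(p)^2\big)-ip_0c\,(\kappa'+c\,\xi_0\cdot\nabla\kappa)\Big](z)\;\Phi+O(\tau^{-1/8}E_2).$$

The first term in the bracket is real and the second is imaginary, so they cannot cancel. By (3.7) and (3.10),

$$\tau\,\big|c_j(q)^2-c_j(p)^2\big|(z)+\big|\kappa'+c\,\xi_0\cdot\nabla\kappa\big|(z)\le C\,\Gamma. \tag{3.12}$$

*Step 4: recovery of the coefficients.* By Lemma 3.3, estimate (3.12) is available at every $z\in Z$ for every positive speed. The quotients $h_i/q_0=q_i/q_0-p_i/p_0$ are linear combinations of the differences of the squared speeds. Hence $\tau\|h\|_{C^0}\le C\Gamma$.

The second term in (3.12) is the derivative of $\kappa$ along the ray. Follow a connecting ray from $z$ to the point of $\omega$ that appears in its definition. There $\kappa=1$. At intermediate points in $Z$ the same ray is connecting, so (3.12) applies. At the other points the derivative of $\kappa$ vanishes. Integration gives $|\kappa(z)-1|\le C\Gamma$. We have shown that

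$$E_0\le C\big(\tau^{6s+16}s_N+\tau^{-1/8}E_3\big).$$

Now use the interpolation inequality $E_3\le C(\mu^3E_0+\mu^{3-m}E_m)$ with $\mu=\tau^{1/32}$. It gives

$$\tau^{-1/8}E_3\le C\tau^{-1/32}E_0+C\tau^{1-m/32}.$$

For $\tau_0$ large the first term can be absorbed, and $E_0\le C(\tau^{6s+16}s_N+\tau^{1-m/32})$. Substituting $\tau=\tau_0N^4$ completes the proof. ∎

*Proof of Theorem 3.1.* By [KT61], a bounded set of $C^m$ functions on a cube in $\mathbb R^4$ can be covered by $\exp(C\varepsilon^{-4/(m-1)})$ balls of radius $\varepsilon$ in $C^1$. After doubling the radius, the centers can be taken in the set. For $\mathcal P_\Lambda$ we may therefore choose

$$\varepsilon_N=CN^{-(m-1)/4}\le CN^{-m/8}.$$

Lemma 3.2 and Theorem 3.5 verify the hypotheses of Corollary 2.2 with $r=m/8$. For almost every $f$, simultaneously for all integers $\Lambda$, we obtain

$$\|p-q\|_{C^0}\le C_{f,\Lambda}\|F(p)-F(q)\|_Y^{1-8\beta/m}\qquad(p,q\in\mathcal P_\Lambda).$$

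Interpolation gives $\|p-q\|_{C^3}\le C\|p-q\|_{C^0}^{1-3/m}$, and

$$\Big(1-\frac3m\Big)\Big(1-\frac{8\beta}m\Big)\ge1-\frac{192s+515}m\ge\theta>\frac12 .$$

Since $\mathcal P_\Lambda$ is bounded, this proves the estimate in (i). Any two elements of $\mathcal D$ lie in a common $\mathcal P_\Lambda$, so $F$ is injective.

Together with (3.4) we now have both estimates of (2.4) on $\mathcal P_\Lambda$, and (ii) follows as in Theorem 2.3(i). Finally, $X$ embeds into $C^m$, so a small $X$-ball around $p^\dagger$ lies in some $\mathcal P_\Lambda$. Theorem 2.3 then gives (iii). ∎

## 4 Application to Acoustics

The acoustic equation of the introduction has the form (3.1) with $p_0=1/(\rho c^2)$, $p_1=1/\rho$ and $D_1=\nabla$. It is isotropic, with the single projection $\pi_1=1$ and $c_1^2=p_1/p_0$.

**Corollary 4.1.** *In the setting of Theorem 3.1, almost every source determines $\rho(t,x)$ and $c(t,x)$ simultaneously, and all conclusions of that theorem hold.*

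Boundary measurements also suffice for uniqueness and stability. Consider case (a) with $p^0=(1,1)$. Let $Z\subset(0,T)\times B$ for a ball $B$, and choose $\omega_0$ outside $\overline B$. Outside $B$, the difference of two fields solves the free wave equation with zero initial data. The $L^2$ estimate for the Dirichlet problem [LLT86] and finite propagation speed give

$$\|G_pf-G_qf\|_{L^2(\omega)}\le C\|G_pf-G_qf\|_{L^2((0,T)\times\partial B)}.$$

Thus Theorem 3.1(i) remains true with the trace on $\partial B$ as data.

The next example shows that the source cannot be taken smooth.

**Example 4.2.** Consider case (a), where $Z$ has nonempty interior. Let $f\in C_c^\infty(U)$ be arbitrary, and let $p=(p_0,1)\in\mathcal D$ be smooth, so that $u=G_pf$ is smooth.

If $u'$ vanishes throughout the interior of $Z$, then $p_0$ can be changed there without changing $u$. Otherwise, choose a ball in $Z$ on which $u'\ne0$, and a small nonzero test function $v$ supported in it. Put

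$$q_0=\frac{p_0u'+\Delta v}{u'+v''}$$

on this ball, and $q_0=p_0$ elsewhere. Then $\tilde u=u+v'$ satisfies $(q_0\tilde u')'-\Delta\tilde u=f$ and equals $u$ outside $Z$. Moreover $q_0\ne p_0$, because $p_0v''=\Delta v$ has no nonzero solution with compact support. Hence $q=(q_0,1)$ has the same data as $p$, and it can be taken arbitrarily close to $p$ in $C^m$.

## 5 Application to Linear Elasticity and Electrodynamics

Both systems use the projections

$$\pi_1(\xi)=\frac{\xi\xi^\top}{\xi\cdot\xi},\qquad\pi_2(\xi)=I-\pi_1(\xi).$$

Consider first the elastic wave equation

$$(\rho u')'-\operatorname{div}\big(2\mu\,\epsilon(u)+\lambda(\operatorname{div}u)I\big)=f,$$

where $\epsilon(u)$ is the symmetric gradient and $\rho$, $\mu$, $3\lambda+2\mu$ are positive. It has the form (3.1) with

$$p=\big(\rho,\ \lambda+\tfrac23\mu,\ 2\mu\big),\qquad D_1u=\operatorname{div}u,\qquad D_2u=\epsilon(u)-\tfrac13(\operatorname{div}u)I .$$

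Here $d_1^\top d_1=\xi\xi^\top$ and $d_2^\top d_2=\frac12(\xi\cdot\xi)I+\frac16\xi\xi^\top$. Thus (3.2) holds with

$$c_1^2=\frac{p_1+\frac23p_2}{p_0},\qquad c_2^2=\frac{p_2}{2p_0}.$$

These speeds satisfy $c_1>c_2>0$ and determine both ratios, so the system is isotropic.

**Corollary 5.1.** *In the setting of Theorem 3.1, with visibility defined by the shear speed, almost every force $f$ determines $\rho(t,x)$, $\lambda(t,x)$ and $\mu(t,x)$ simultaneously, and all conclusions of that theorem hold.*

The equation for the electric field,

$$(\varepsilon E')'+\operatorname{curl}(\mu^{-1}\operatorname{curl}E)=f,$$

has the form (3.1) with $p=(\varepsilon,1/\mu)$ and $D_1=\operatorname{curl}$. Since $d_1^\top d_1=(\xi\cdot\xi)\pi_2$, it is isotropic with $c_1=0$ and $c_2^2=p_1/p_0$. Section 3 allows a vanishing speed, so no divergence constraint on $E$ is needed.

**Corollary 5.2.** *In the setting of Theorem 3.1, almost every source determines $\varepsilon(t,x)$ and $\mu(t,x)$ simultaneously, and all conclusions of that theorem hold.*

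In all three applications the physical parameters are smooth functions of $p$ on its range. The stability estimates and convergence rates therefore hold for them as well.
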